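\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{propo}[defi]{Proposition}
\newtheorem{lemme}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\Ree}{\operatorname{Re}}

\title{Harmonizable stable fields as averages of ramp fields:\\
a short proof of the upper estimates on path behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

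\begin{document}
\maketitle

\begin{abstract}
Ayache and Boutard obtained almost sure upper estimates for the generalized
increments and for the growth at infinity of harmonizable $\alpha$-stable fields
with stationary increments, and of their frequency parts. These estimates hold on
one event of probability~$1$ for a whole class of spectral densities. They were
derived from a detailed analysis of a random wavelet series.

We give a short proof of the same estimates, for all $\alpha\in(0,2]$ and with the
same exponents. Taylor's formula writes the function defining the field as a
superposition of explicit ramps. The field is then an average, with a deterministic
weight, of smooth fields that do not depend on the spectral density. One bound on
these fields reduces all the estimates to elementary integrals in one variable.
Wavelets serve only to define the frequency parts, and two derivatives in each
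variable suffice for every $\alpha$.
\end{abstract}

\medskip
{\it Running head}: Harmonizable stable fields as averages of ramp fields

\section{Introduction}

The paths of a Gaussian field can usually be controlled through high moments of its
increments. This is not possible for an $\alpha$-stable field with $\alpha<2$, whose
moments of order $\alpha$ and above are infinite (see \cite{ST}). Two substitutes are
in common use. The first is the LePage series, which makes the field conditionally
Gaussian. It was exploited by Marcus and Pisier \cite{MP}, and it gives moduli of
continuity for harmonizable fields in the work of K\^ono and Maejima \cite{KM} and of
Bierm\'e and Lacaux \cite{BL09,BL15}. The second is a random wavelet series, used for
moving average stable fields in \cite{ARX,AH}.

Ayache and Boutard \cite{AB} combined the two tools to study a large class of
anisotropic harmonizable fields; see also \cite{Bou,ASX}. They bound the wavelet
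coefficients of the noise by means of a LePage series, prove that the deterministic
functions in the expansion are well localized, and then estimate sums over $d$ scale
indices and $d$ translation indices. Ayache and Xiao \cite{AX} later refined the
coefficient bounds to find the optimal power of the logarithm for harmonizable
fractional stable motion. We do not pursue that refinement.

Our purpose is to give a simpler proof of the main results of \cite{AB}, namely
Theorems 2.19, 3.2, 3.9 and 4.1 there and their corollaries. We keep conditional
Gaussianity, but we replace the series by a single integral. No localization estimate
and no summation over translations is needed, and the low frequencies are handled by
one radial integral. The integral comes from writing a function as a mixture of
triangular kernels, the classical device behind P\'olya's criterion \cite{Pol}. The
new point is to use this device to separate the spectral density from the randomness.
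Our proofs rely on no result of \cite{AB}.

We now define the field. Fix $\alpha\in(0,2]$, and let $M$ be a complex rotationally
invariant $\alpha$-stable random measure on $\R^d$ with Lebesgue control measure. For
complex-valued $g\in L^\alpha(\R^d)$ we write $I(g):=\Ree\int g\dd M$. The map $I$ is
real-linear, and
\begin{equation}\label{eq:char}
\esp\, e^{iI(g)}=\exp\Big(-\int_{\R^d}|g(\xi)|^\alpha\dd\xi\Big).
\end{equation}
These two properties determine the law of the process $I$. They also show that
convergence of $g$ in $L^\alpha$ implies convergence of $I(g)$ in probability. With
$e_t(\xi):=e^{it\cdot\xi}$, the field is
\begin{equation}\label{eq:field}
X(t):=I(F_t),\qquad F_t:=(e_t-1)f,\qquad t\in\R^d,
\end{equation}
where $f$ belongs to the class defined below. We write $\|\cdot\|$ for the Euclidean
norm, $\R_*^d:=(\R\setminus\{0\})^d$, $\jap{x}:=1+|x|$, and $|p|:=p_1+\dots+p_d$ for a
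multi-index $p$.

\begin{defi}\label{def:adm}
A real even function $f$ is \emph{admissible}, with exponents $a'\in(0,1)$ and
$a_1,\dots,a_d>0$, if for every $p\in\{0,1,2\}^d$ the derivative
$\partial^pf=\partial_1^{p_1}\cdots\partial_d^{p_d}f$ exists and is continuous on
$\R_*^d$, and satisfies there, for some constant $c$,
\begin{align}
|\partial^pf(\xi)|&\le c\,\|\xi\|^{-a'-d/\alpha-|p|}
   &&\text{if }\|\xi\|\le1,\label{eq:low}\\
|\partial^pf(\xi)|&\le c\prod_{l=1}^d\jap{\xi_l}^{-a_l-1/\alpha-p_l}
   &&\text{if }\|\xi\|>1.\label{eq:high}
\end{align}
\end{defi}

\begin{rem}
These bounds imply $F_t\in L^\alpha(\R^d)$. In \cite[Definition 1.1]{AB} they are
required up to the order $\max\{2,\lfloor1/\alpha\rfloor+1\}$ in each variable, and
with other thresholds for $\|\xi\|$, which only affects $c$. Hence every function that
is admissible in \cite{AB} is admissible here, with the same exponents.
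\end{rem}

Logarithmic factors are expressed through $\LL(x):=\log(3+x)$, $x\ge0$. This function
is greater than $1$ and satisfies
\begin{equation}\label{eq:log}
\max\{\LL(x+y),\LL(xy)\}\le\LL(x)+\LL(y)\le2\LL(x)\LL(y).
\end{equation}
Given an arbitrary $\delta>0$, we set
\begin{equation}\label{eq:exp}
\theta:=\begin{cases}0&\text{if }\alpha<1,\\ 1/2&\text{if }\alpha\ge1,\end{cases}
\qquad
\gamma:=\begin{cases}1/\alpha+\delta&\text{if }\alpha<2,\\ 0&\text{if }\alpha=2,\end{cases}
\qquad \mu:=\gamma+\theta.
\end{equation}
Thus $\mu=1/2$ when $\alpha=2$, and $\mu=1/\alpha+\lfloor\alpha\rfloor/2+\delta$
otherwise. The letter $c$ denotes a deterministic constant and $C$ a finite random
one. Both may depend on fixed data such as $f$, $\delta$, $T$ or a multi-index, but
never on the variables $u$, $t$, $h$, $J$.

The article is organized as follows. Section~\ref{sec:rep} gives the integral
representation of $X$ and of its frequency parts $X^\eta$, together with their
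continuity and differentiability. The proofs of two auxiliary lemmas are postponed to
Appendices~\ref{app:wav} and~\ref{app:gauss}. Section~\ref{sec:incr} treats
generalized increments on a compact cube, and Section~\ref{sec:inf} the behaviour at
infinity.

All the path properties hold on one event $\Omega^*$ of probability~$1$, which is
constructed in Proposition~\ref{prop:key} and does not depend on $f$. As in \cite{AB},
they refer to versions of the fields given by one explicit formula for all $f$. Our
formula and our event differ from those of \cite{AB}; Remark~\ref{rem:versions}
explains why nothing is lost by this change.

\section{Ramp type random integral representation}\label{sec:rep}

The idea is easiest to describe when $d=1$. Taylor's formula at infinity writes $f$ as
a superposition of ramps $\kappa_u$ with weight $f''(u)$. By linearity, $X$ should be
the same superposition of the fields obtained with $\kappa_u$ in place of $f$. These
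fields do not involve $f$. They are easy to bound, because a ramp is bounded,
compactly supported and Lipschitz in $u$.

For real $v$ and $x$, let $\kappa(v,x):=|v-x|$ if $x$ lies strictly between $0$ and
$v$, and $\kappa(v,x):=0$ otherwise. This function is $1$-Lipschitz in $v$, is bounded
by $|v|$, and vanishes for $|x|\ge|v|$. For $u,\xi\in\R^d$ we set
\[
\kappa_u(\xi):=\prod_{l=1}^d\kappa(u_l,\xi_l),\qquad
Df:=\partial_1^2\cdots\partial_d^2f .
\]

\begin{lemme}\label{le:taylor}
If $f$ is admissible, then $f(\xi)=\int_{\R^d}Df(u)\,\kappa_u(\xi)\dd u$ for all
$\xi\in\R_*^d$.
\end{lemme}

\begin{proof}
Suppose that $g$ is $C^2$ on $\R\setminus\{0\}$, and that $g(v)$ and $vg'(v)$ tend to
$0$ as $|v|\to\infty$. An integration by parts gives
$g(x)=\int g''(v)\kappa(v,x)\dd v$ for $x\neq0$. By \eqref{eq:high}, this applies to
the variables $\xi_d,\dots,\xi_1$ in turn. The resulting integral converges
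absolutely, since its integrand is at most $c(\xi)\prod_l\jap{u_l}^{-1-1/\alpha}$.
\end{proof}

Next we recall the frequency parts of \cite{AB}. Let $\psi$ be a Lemari\'e--Meyer
wavelet, and let $\psi_{J,K}(x):=\prod_l2^{j_l/2}\psi(2^{j_l}x_l-k_l)$ for
$J,K\in\Z^d$. The Fourier transform is taken to be unitary. For $\eta\in\{0,1\}^d$,
let $\Z^d_{(\eta)}$ be the set of those $J$ such that $j_l\ge1$ when $\eta_l=1$ and
$j_l\le0$ when $\eta_l=0$. The \emph{$\eta$-frequency part} of $X$ is the field
\begin{equation}\label{eq:series}
\sum_{J\in\Z^d_{(\eta)}}\ \sum_{K\in\Z^d}
\Big(\int_{\R^d}F_t\,\wh\psi_{J,K}\dd\xi\Big)\,I\big(\overline{\wh\psi_{J,K}}\big),
\qquad t\in\R^d.
\end{equation}
This is \cite[Definition 2.12]{AB}; the normalizing factors used there cancel in each
term. The following lemma, proved in Appendix~\ref{app:wav}, sums the series in closed
form. A \emph{box} is a set $\prod_l[-s_l,s_l]$, and we put
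\[
E_\eta:=\big\{\zeta\in\R^d:\ |\zeta_l|\le9\text{ if }\eta_l=0,\quad
|\zeta_l|\ge4\text{ if }\eta_l=1\big\}.
\]

\begin{lemme}\label{le:wav}
There are operators
$P_\eta g(\xi)=\sum_{n\in\{-1,0,1\}^d}m_{\eta,n}(\xi)\,g(\xi+4\pi n)$, with measurable
coefficients bounded by $1$, such that $\sum_\eta P_\eta$ is the identity and the
following properties hold.
\begin{itemize}
\item[(i)] If $g$ vanishes outside a box $Q$ and $|g|\le A$ on $E_\eta$, then
$|P_\eta g|\le3^dA\,\ind{2Q}$.
\item[(ii)] For every admissible $f$ and every $t$, the series \eqref{eq:series},
summed over increasing cubes first in $K$ and then in $J$, converges in probability to
$I(P_\eta F_t)$.
\end{itemize}
\end{lemme}

We can now introduce the \emph{ramp fields}
\[
W^\eta_u(t):=I\big(P_\eta(e_t\kappa_u)\big),\qquad u,t\in\R^d.
\]
By Lemma~\ref{le:wav}(i), they vanish when $\eta\ne0$ and $\|u\|\le1$. The next
proposition is the key estimate of the article. In it, $\partial^b$ acts on the
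variable $t$.

\begin{propo}\label{prop:key}
There are versions of the ramp fields and an event $\Omega^*$ of probability~$1$ on
which the following holds for all $\eta\in\{0,1\}^d$, $b\in\Z_+^d$ and $\delta>0$. The
derivative $\partial^bW_u^\eta(t)$ exists and is continuous in $(u,t)$. For all $u$
and $t$,
\begin{equation}\label{eq:keyhigh}
|\partial^bW^\eta_u(t)|\le C\,\LL(\|t\|)^\theta
\prod_{l=1}^d\jap{u_l}^{1+1/\alpha+\eta_lb_l}\,\LL(|u_l|)^\mu .
\end{equation}
Moreover, when $r:=\|u\|\in(0,1]$,
\begin{equation}\label{eq:keylow}
|\partial^bW^\eta_u(t)|\le C\,r^{d+d/\alpha+|b|}\,\LL(1/r)^\gamma\,
\LL\big(\log(1/r)+r\|t\|\big)^\theta .
\end{equation}
\end{propo}

Its proof uses a standard fact on Gaussian fields, whose short proof is given in
Appendix~\ref{app:gauss}. No independence is assumed.

\begin{lemme}\label{le:gauss}
Let $G_J$, $J\in\JJ\subset\Z^d$, be continuous centered Gaussian fields on
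$[-1,1]^d\times\R^d$. Suppose that $\esp\,G_J(z)^2\le c$ and
$\esp\,|G_J(z)-G_J(z')|^2\le c\|z-z'\|^2$ for all $J$, $z$, $z'$. Then, almost surely,
$|G_J(z)|\le C\,\LL(\|J\|+\|z\|)^{1/2}$ for all $J$ and $z$.
\end{lemme}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\underline{\em Part I: a Gaussian mixture.} By continuity, the assertions concern only
the joint law of countably many variables $I(g)$, corresponding to rational $u$ and
$t$. We may therefore use any realization of $I$, and we choose the following form of
the LePage representation.

If $\alpha=2$, let $\Lambda$ be Lebesgue measure. If $\alpha<2$, let
$\Lambda:=\sum_m\lambda_m\delta_{\xi_m}$, where $(\xi_m,\lambda_m)$ is a Poisson
process on $\R^d\times(0,\infty)$ with intensity
$c_\alpha\lambda^{-1-\alpha/2}\dd\xi\dd\lambda$. The exponential formula for Poisson
processes shows that, for the right choice of $c_\alpha$,
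\begin{equation}\label{eq:laplace}
\esp\exp\Big(-\int\phi\dd\Lambda\Big)=\exp\Big(-\int\phi^{\alpha/2}\dd\xi\Big)
\qquad\text{for all measurable }\phi\ge0.
\end{equation}
This identity is trivial when $\alpha=2$. Given $\Lambda$, let $M$ be a complex
Gaussian white noise such that $I(g)$ has variance $2\int|g|^2\dd\Lambda$. Then
\eqref{eq:laplace} with $\phi=|g|^2$ is exactly \eqref{eq:char}. For $\alpha<2$ we
take $M:=\sum_m\sqrt{\lambda_m}\,Z_m\delta_{\xi_m}$, where the real and imaginary
parts of the $Z_m$ are independent $N(0,2)$ variables. When $\alpha<1$, the
exponential formula also shows that $|M|:=\sum_m\sqrt{\lambda_m}\,|Z_m|\delta_{\xi_m}$
satisfies
\begin{equation}\label{eq:laplace2}
\esp\exp\big(-s|M|(Q)\big)=\exp\big(-c|Q|s^\alpha\big),\qquad s>0,
\end{equation}
for every box $Q$, of volume $|Q|$. Here $c$ is finite because
$\int_0^\infty(1-e^{-v})v^{-1-\alpha}\dd v<\infty$.

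Given $\Lambda$, the map $I$ is a bounded linear operator on $L^2(\Lambda)$, so it
commutes with Bochner integrals. Thus, for a measurable family of kernels $g_y$ and a
measurable version of $I(g_y)$,
\begin{equation}\label{eq:fubini}
I\Big(\int g_y\dd y\Big)=\int I(g_y)\dd y\quad\text{a.s.,}\qquad\text{provided that}
\quad\int\|g_y\|_{L^2(\Lambda)}\dd y<\infty\quad\text{a.s.}
\end{equation}

\underline{\em Part II: the mass of a box.} Let $Q_J:=\prod_l[-2^{j_l},2^{j_l}]$. We
use only two families of indices, whose union is denoted by $\JJ$. The first is
$\Z_+^d$, where we set $w_J:=\prod_l(1+j_l)$. The second consists of the
$J=(-n,\dots,-n)$ with $n\ge0$, where we set $w_J:=1+n$. Let
\[
S_J:=\Lambda(2Q_J)^{1/2}\ \text{ if }\alpha\ge1,\qquad
S_J:=\Lambda(2Q_J)^{1/2}+|M|(2Q_J)\ \text{ if }\alpha<1 .
\]
Every variable $Y\ge0$ satisfies $\pr(Y>y)\le2\,\esp(1-e^{-Y/y})$. Hence
\eqref{eq:laplace} and \eqref{eq:laplace2} give
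$\pr(S_J>y|Q_J|^{1/\alpha})\le c\,y^{-\alpha}$. Since
$\sum_{J\in\JJ}w_J^{-1-\alpha\delta}<\infty$, the Borel--Cantelli lemma shows that,
almost surely,
\begin{equation}\label{eq:mass}
S_J\le C\,|Q_J|^{1/\alpha}\,w_J^\gamma\qquad\text{for all }J\in\JJ .
\end{equation}
When $\alpha=2$, this holds trivially with $\gamma=0$.

\underline{\em Part III: the bound on a box.} Fix $\eta$ and $b$. Let $k^b_{u,t}$ be
the image under $P_\eta$ of the function
$\zeta\mapsto(i\zeta)^be_t(\zeta)\kappa_u(\zeta)$, and let $W^b(u,t):=I(k^b_{u,t})$.
Put $A_J:=\prod_l2^{j_l(1+\eta_lb_l)}$ for $J$ in the first family, and
$A_J:=2^{-n(d+|b|)}$ for $J$ in the second. Write $2^Jt:=(2^{j_l}t_l)_l$. If
$u,u'\in Q_J$, then $\kappa_u$ and $\kappa_{u'}$ vanish outside $Q_J$, and on
$Q_J\cap E_\eta$ we have $|\zeta^b|\prod_l2^{j_l}\le cA_J$. The elementary bounds on
$\kappa$ and Lemma~\ref{le:wav}(i) therefore give
\begin{equation}\label{eq:kernel}
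\begin{aligned}
|k^b_{u,t}|&\le cA_J\,\ind{2Q_J},\\
|k^b_{u,t}-k^b_{u',t'}|&\le cA_J\big(\|2^{-J}(u-u')\|+\|2^J(t-t')\|\big)\ind{2Q_J}.
\end{aligned}
\end{equation}
So, given $\Lambda$, the field $W^b$ is Gaussian and locally Lipschitz in mean square.
By Kolmogorov's criterion it has a continuous version. By \eqref{eq:fubini}, the
increment of $W^b$ along a segment parallel to the $t_l$-axis is the integral of
$W^{b+\mathbf e_l}$ along that segment, where $\mathbf e_l$ is the $l$-th unit vector.
By continuity this holds almost surely for all segments at once. Hence
$W^b(u,t)=\partial^bW^\eta_u(t)$.

We claim that, almost surely,
\begin{equation}\label{eq:master}
|\partial^bW^\eta_u(t)|\le C\,A_J\,S_J\,\LL\big(\|J\|+\|2^Jt\|\big)^\theta
\qquad\text{for all }J\in\JJ,\ u\in Q_J,\ t\in\R^d .
\end{equation}
If $\alpha<1$, this follows from $|I(g)|\le\int|g|\dd|M|$ and \eqref{eq:kernel}. If
$\alpha\ge1$, it is Lemma~\ref{le:gauss} applied, given $\Lambda$, to the fields
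$G_J(v,x):=W^b(2^Jv,2^{-J}x)/(A_JS_J)$. The hypotheses of that lemma hold by
\eqref{eq:kernel}.

Let $\Omega^*$ be the event on which all the above holds for every $\eta$, every $b$
and every rational $\delta>0$. Insert \eqref{eq:mass} into \eqref{eq:master}. To get
\eqref{eq:keyhigh}, choose $J\in\Z_+^d$ with $2^{j_l-1}<\jap{u_l}\le2^{j_l}$. Then
$1+j_l\le c\LL(|u_l|)$ and, by \eqref{eq:log},
$\LL(\|J\|+\|2^Jt\|)\le c\LL(\|t\|)\prod_l\LL(|u_l|)$. To get \eqref{eq:keylow},
choose $J=(-n,\dots,-n)$ with $2^{-n-1}<r\le2^{-n}$.
\end{proof}

The following theorem gives the representation. It also contains
\cite[Theorem 2.19]{AB}.

\begin{thm}\label{thm:rep}
Let $f$ be admissible and $\eta\in\{0,1\}^d$. On $\Omega^*$ the integral
\begin{equation}\label{eq:rep}
X^\eta(t):=\int_{\R^d}Df(u)\,\big(W^\eta_u(t)-W^\eta_u(0)\big)\dd u
\end{equation}
converges absolutely for every $t$. The field $X^\eta$ is a version of the
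$\eta$-frequency part \eqref{eq:series}, and $\sum_\eta X^\eta$ is a version of $X$.

On $\Omega^*$, the function $X^\eta$ is continuous, and it has a continuous derivative
$\partial^bX^\eta$ whenever
\begin{equation}\label{eq:order}
\eta_lb_l<a_l\qquad\text{for all }l .
\end{equation}
In particular, $X^0$ is infinitely differentiable, and $\sum_\eta X^\eta$ has a
continuous derivative of order $b$ whenever $b_l<a_l$ for all $l$.
\end{thm}

\begin{proof}
Multiply the bounds of Proposition~\ref{prop:key} by \eqref{eq:low} and
\eqref{eq:high} with $p=(2,\dots,2)$. For $\|u\|>1$ and every $b$, we obtain
\begin{equation}\label{eq:H}
|Df(u)\,\partial^bW^\eta_u(t)|\le C\,\LL(\|t\|)^\theta
\prod_{l=1}^d\jap{u_l}^{\eta_lb_l-a_l-1}\LL(|u_l|)^\mu .
\end{equation}
For $r=\|u\|\le1$, put
$\Phi(r,R):=r^{-a'-d}\LL(1/r)^\gamma\LL\big(\log(1/r)+rR\big)^\theta$. Then
\begin{align}
|Df(u)\,\partial^bW^\eta_u(t)|&\le C\,r^{|b|}\,\Phi(r,\|t\|),\label{eq:L}\\
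\big|Df(u)\big(W^\eta_u(t)-W^\eta_u(0)\big)\big|
&\le C\min(1,r\|t\|)\,\Phi(r,\|t\|).\label{eq:L0}
\end{align}
The second bound follows from the first, used with $b=0$ and, through the mean value
theorem, with $|b|=1$. Accordingly we write
\begin{equation}\label{eq:split}
X^\eta(t)=U^\eta(t)+V^\eta(t)-V^\eta(0),\qquad
V^\eta(t):=\int_{\|u\|>1}Df(u)\,W_u^\eta(t)\dd u,
\end{equation}
where $U^\eta$ is the contribution of $\{\|u\|\le1\}$ to \eqref{eq:rep}. Recall that
$U^\eta=0$ when $\eta\neq0$.

The majorant in \eqref{eq:H} is integrable under \eqref{eq:order}. Since $a'<1$, the
majorant in \eqref{eq:L0} is integrable over the unit ball, and so is the one in
\eqref{eq:L} when $b\ne0$. All this is locally uniform in $t$. By dominated
convergence, $U^\eta$ is infinitely differentiable, and $V^\eta$ has the stated
continuous derivatives. These are obtained by differentiating under the integral sign.

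It remains to identify the field. This again concerns only a joint law, so we use the
realization of Part~I. The value of $P_\eta g$ at a point involves only finitely many
values of $g$. Hence Lemma~\ref{le:taylor} gives
\[
P_\eta F_t=\int_{\R^d}Df(u)\,\big(k^0_{u,t}-k^0_{u,0}\big)\dd u
\]
outside a Lebesgue null set, which is almost surely $\Lambda$-null by
\eqref{eq:laplace}. By \eqref{eq:kernel}, the norm $\|k^b_{u,t}\|_{L^2(\Lambda)}$ is
also bounded by the right-hand side of \eqref{eq:master}. So the majorants in
\eqref{eq:H} (with $b=0$) and \eqref{eq:L0} also dominate the $L^2(\Lambda)$ norm of
the integrand. Now \eqref{eq:fubini} yields $X^\eta(t)=I(P_\eta F_t)$ almost surely,
and Lemma~\ref{le:wav} completes the proof.
\end{proof}

From now on $X^\eta$ is the version \eqref{eq:rep}, $X:=\sum_\eta X^\eta$, and these
fields are set to zero outside $\Omega^*$. Note that \eqref{eq:rep} is linear in $f$
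and that its random factor is the same for every $f$.

\begin{rem}\label{rem:versions}
For each $f$, our $X^\eta$ is a version of the field of \cite{AB}. The two can even be
identified for all $f$ at once, although we shall not use this. The version chosen in
\cite{AB} is the pathwise sum of \eqref{eq:series}. On their event it is continuous in
$t$, and its terms have a summable majorant that depends on $f$ only through the
constants and exponents of admissibility \cite[Section 2]{AB}. Fix rational values of
these parameters. Give the corresponding set of functions the topology of locally
uniform convergence of $f$ and $Df$ on $\R_*^d$, which is separable and metrizable. By
dominated convergence, both versions are continuous in $f$. They agree almost surely on
a countable dense set of $f$ and of $t$. Hence they agree for all $f$ and $t$ on one
event of probability~$1$.
\end{rem}

\section{Generalized increments on a compact cube}\label{sec:incr}

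For a function $g$ on $\R^d$, let $\|g\|_T:=\sup_{[-T,T]^d}|g|$. For $h\in\R^d$ and
$b\in\Z_+^d$, define
\[
\Delta_{l,h}\,g:=g(\cdot+h_l\mathbf e_l)-g,\qquad
\Delta_h^b:=\prod_{l=1}^d(\Delta_{l,h})^{b_l},\qquad
\mathbf\Delta_hg:=g(\cdot+h)-g .
\]
These operators commute with one another and with translations.

\begin{defi}
For $a>0$, $m\in\Z_+$ and $s>0$, with $\mu$ as in \eqref{eq:exp}, let
\[
\rho_{a,m}(s):=\begin{cases}
s^m&\text{if }m<a,\\
s^a\,\LL(1/s)^{\mu+1}&\text{if }m=a,\\
s^a\,\LL(1/s)^{\mu}&\text{if }m>a.
\end{cases}
\]
This function is extended to $s=0$ by continuity, and we use the convention $0^0=1$.
\end{defi}

The first result of this section is \cite[Theorem 3.2]{AB}.

\begin{thm}\label{thm:incr}
Let $f$ be admissible, $\eta\in\{0,1\}^d$, $b\in\Z_+^d$ and $T,\delta>0$. On
$\Omega^*$, for all $h\in[-T,T]^d$,
\[
\|\Delta^b_hX^\eta\|_T\le C\prod_{l:\,\eta_l=0}|h_l|^{b_l}
\prod_{l:\,\eta_l=1}\rho_{a_l,b_l}(|h_l|).
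\]
\end{thm}

Since $s^m\le c\,\rho_{a,m}(s)$ on $[0,T]$, summing over $\eta$ gives:

\begin{coro}
Under the same assumptions, $\|\Delta^b_hX\|_T\le C\prod_{l=1}^d\rho_{a_l,b_l}(|h_l|)$.
\end{coro}

The proof reduces to the following integral.

\begin{lemme}\label{le:int}
For $0\le s\le T$, one has
$\displaystyle\int_1^\infty y^{-a-1}\LL(y)^\mu\min(1,ys)^m\dd y\le c\,\rho_{a,m}(s)$.
\end{lemme}

\begin{proof}
If $m<a$, bound the minimum by $ys$. If $m\ge a$, only the case $0<s<1$ needs proof,
and we cut the integral at $y=1/s$. By \eqref{eq:log}, the part where $y>1/s$ is at
most
\[
s^a\int_1^\infty x^{-a-1}\LL(x/s)^\mu\dd x\le c\,s^a\LL(1/s)^\mu .
\]
The other part is at most $\LL(1/s)^\mu s^m\int_1^{1/s}y^{m-a-1}\dd y$. Finally,
$s^m\int_1^{1/s}y^{m-a-1}\dd y$ equals $s^a\log(1/s)$ if $m=a$, and is at most
$s^a/(m-a)$ if $m>a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incr}]
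The case $b=0$ follows from continuity, so let $b\ne0$. Each factor of $\Delta_h^b$
can be estimated either by the triangle inequality or by the mean value theorem, at the
cost of enlarging the cube by $T$. Thus, as in \cite[Lemma 3.5]{AB}, for smooth $g$ and
any multi-index $b'\le b$,
\begin{equation}\label{eq:diff}
\|\Delta_h^bg\|_T\le2^{|b|}\,\|\partial^{b'}g\|_{(1+|b|)T}\prod_{l=1}^d|h_l|^{b'_l}.
\end{equation}
We use the decomposition \eqref{eq:split}. The term $U^\eta$ is present only when
$\eta=0$. It is smooth, so \eqref{eq:diff} with $b'=b$ gives the required bound for
it.

To treat $V^\eta$, apply \eqref{eq:diff} to $W_u^\eta$, taking $b'_l=b_l$ if
$\jap{u_l}^{\eta_l}|h_l|\le1$ and $b'_l=0$ otherwise. By \eqref{eq:H},
\[
\|\Delta^b_hV^\eta\|_T\le C\prod_{l=1}^d\int_\R\jap{u_l}^{-a_l-1}\LL(|u_l|)^\mu
\min\big(1,\jap{u_l}^{\eta_l}|h_l|\big)^{b_l}\dd u_l .
\]
If $\eta_l=0$, the $l$-th factor is at most $c|h_l|^{b_l}$. If $\eta_l=1$, it is at
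most $c\,\rho_{a_l,b_l}(|h_l|)$ by Lemma~\ref{le:int}.
\end{proof}

The second result of this section is \cite[Theorem 3.9]{AB}. We deduce it from the
first by the same pigeonhole argument as in that article.

\begin{thm}\label{thm:rect}
Let $f$ be admissible, $\eta\in\{0,1\}^d$ and $T,\delta>0$. Let $n$ be an integer with
$n\ge1-d+\sum_l\lceil a_l\rceil$. On $\Omega^*$, for all $h\in[-T,T]^d$,
\[
\|\mathbf\Delta_h^nX^\eta\|_T\le C\sum_{l:\,\eta_l=0}|h_l|^{\lceil a_l\rceil}
+C\sum_{l:\,\eta_l=1}\rho_{a_l,\lceil a_l\rceil}(|h_l|).
\]
\end{thm}

Here $\rho_{a,\lceil a\rceil}(s)$ equals $s^a\LL(1/s)^{\mu+1}$ if $a$ is an integer,
and $s^a\LL(1/s)^{\mu}$ otherwise. Summing over $\eta$ gives:

\begin{coro}
Under the same assumptions,
$\|\mathbf\Delta_h^nX\|_T\le C\sum_{l=1}^d\rho_{a_l,\lceil a_l\rceil}(|h_l|)$.
\end{coro}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
We have $\mathbf\Delta_h=\sum_l\Theta_l\Delta_{l,h}$, where $\Theta_l$ is the
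translation by $(h_1,\dots,h_{l-1},0,\dots,0)$. Hence $\mathbf\Delta_h^n$ is a sum of
$d^n$ translates of operators $\Delta^b_h$ with $|b|=n$. Since
$n>\sum_l(\lceil a_l\rceil-1)$, each such $b$ has a coordinate
$b_l\ge\lceil a_l\rceil$. By the triangle inequality, the corresponding term is at
most $2^n\|(\Delta_{l,h})^{\lceil a_l\rceil}X^\eta\|_{(2n+1)T}$. It remains to apply
Theorem~\ref{thm:incr} with the multi-index $\lceil a_l\rceil\mathbf e_l$.
\end{proof}

\section{Behaviour at infinity}\label{sec:inf}

We now integrate the majorants \eqref{eq:H}--\eqref{eq:L0} while keeping track of
$\|t\|$. The result is \cite[Theorem 4.1]{AB}.

\begin{thm}\label{thm:inf}
Let $f$ be admissible and $\delta>0$. On $\Omega^*$ the following bounds hold for all
$t\in\R^d$.
\begin{itemize}
\item[(i)] If $\eta$ and $b$ satisfy \eqref{eq:order} and are not both zero, then
\[
|\partial^bX^\eta(t)|\le\begin{cases}C&\text{if }\alpha<1,\\
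C\sqrt{\log(3+\|t\|)}&\text{if }1\le\alpha\le2.\end{cases}
\]
\item[(ii)] The low-frequency part satisfies
\[
|X^0(t)|\le\begin{cases}
C\,\|t\|^{a'}\big(\log(3+\|t\|)\big)^{1/\alpha+\delta}&\text{if }\alpha<2,\\
C\,\|t\|^{a'}\sqrt{\log\log(3+\|t\|)}&\text{if }\alpha=2.\end{cases}
\]
\end{itemize}
\end{thm}

Summing over $\eta$ gives:

\begin{coro}
On $\Omega^*$, the derivative $\partial^bX$ satisfies the bound in (i) whenever
$b\ne0$ and $b_l<a_l$ for all $l$. The field $X$ satisfies the bound in (ii) for
$\|t\|\ge1$.
\end{coro}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Put $R:=\|t\|$, and recall the decomposition \eqref{eq:split}.

\underline{\em Part I: proof of (i).} Under \eqref{eq:order}, integrating \eqref{eq:H}
gives
\begin{equation}\label{eq:V}
|\partial^bV^\eta(t)|\le C\,\LL(R)^\theta .
\end{equation}
This settles the case $\eta\neq0$. If $\eta=0$ and $b\ne0$, then \eqref{eq:L},
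\eqref{eq:log} and polar coordinates give, in addition,
\[
|\partial^bU^0(t)|\le C\,\LL(R)^\theta\int_0^1r^{|b|-a'-1}\LL(1/r)^\mu\dd r
\le C\,\LL(R)^\theta .
\]

\underline{\em Part II: proof of (ii).} For $R\le1$ we have $|X^0(t)|\le CR$, because
$X^0$ is smooth and vanishes at the origin. Let $R>1$. By \eqref{eq:V}, the term
$V^0(t)-V^0(0)$ is at most $CR^{a'}$ in absolute value. For $U^0$, integrate
\eqref{eq:L0} in polar coordinates, substitute $r=s/R$, and use \eqref{eq:log}:
\begin{align*}
|U^0(t)|&\le C\,R^{a'}\int_0^R\min(1,s)\,s^{-a'-1}\,\LL(R/s)^\gamma\,
\LL\big(\log(R/s)+s\big)^\theta\dd s\\
&\le C\,R^{a'}\,\LL(R)^\gamma\,\LL(\log R)^\theta
\int_0^\infty\min(1,s)\,s^{-a'-1}\,\LL(s+1/s)^\mu\dd s .
\end{align*}
The last integral is finite because $0<a'<1$. If $\alpha=2$, then $\gamma=0$ and
$\LL(\log R)\le c\log\log(3+R)$, which gives the claim. If $\alpha<2$, use the bound
with $\delta/2$ in place of $\delta$, together with
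$\LL(\log R)^\theta\le c\,\LL(R)^{\delta/2}$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{le:wav}}\label{app:wav}

We use the following facts from the construction of the Lemari\'e--Meyer basis
\cite{Dau,Mey}. The wavelet $\psi$ is real, and $\wh\psi$ is supported in
$\{2\pi/3\le|\xi|\le8\pi/3\}$. There is a scaling function $\varphi$ such that, for
each $j$, the functions $2^{j/2}\varphi(2^j\cdot-k)$, $k\in\Z$, form an orthonormal
basis of the closed span of the wavelets of levels less than $j$. The function
$\chi:=\sqrt{2\pi}\,\wh\varphi$ takes values in $[0,1]$, equals $1$ for
$|\xi|\le2\pi/3$, and vanishes for $|\xi|\ge4\pi/3$.

\begin{proof}[Proof of Lemma~\ref{le:wav}]
In dimension one, let $\Pi_j$ be the orthogonal projection onto the closed span of the
$\overline{\wh\psi_{j',k}}$ with $j'<j$. This space has the orthonormal basis
$(2^{j+1}\pi)^{-1/2}e^{i2^{-j}k\xi}\chi(2^{-j}\xi)$, $k\in\Z$. Expanding the
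$2^{j+1}\pi$-periodization of $g\,\chi(2^{-j}\cdot)$ in a Fourier series, we find
\begin{equation}\label{eq:proj}
\Pi_jg(\xi)=\sum_{n=-1}^1\chi(2^{-j}\xi)\,\chi(2^{-j}\xi+2\pi n)\,g(\xi+2^{j+1}\pi n).
\end{equation}
This formula defines $\Pi_jg$ for every function $g$. A term with $n\ne0$ vanishes
unless both $|\xi|$ and $|\xi+2^{j+1}\pi n|$ lie between $2^{j+1}\pi/3$ and
$2^{j+2}\pi/3$. In particular,
\begin{equation}\label{eq:projsupp}
\begin{aligned}
\Pi_jg&=g&&\text{if $g$ vanishes for }|\xi|>2^{j+1}\pi/3,\\
\Pi_jg&=0&&\text{if $g$ vanishes for }|\xi|\le2^{j+2}\pi/3 .
\end{aligned}
\end{equation}
Let $P_\eta$ be the tensor product whose $l$-th factor is $\Pi_1$ if $\eta_l=0$, and
$\mathrm{Id}-\Pi_1$ if $\eta_l=1$. These operators have the stated form, and their sum
is the identity.

\underline{\em Proof of (i).} Suppose that $m_{\eta,n}(\xi)\ne0$, and let
$\zeta:=\xi+4\pi n$. By \eqref{eq:proj} and the observation following it,
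$|\xi_l|\le2|\zeta_l|$ for all $l$. Moreover $|\zeta_l|<8\pi/3$ if $\eta_l=0$, and
$|\zeta_l|>4\pi/3$ if $\eta_l=1$. So $\zeta\in E_\eta$, and $\zeta\in Q$ implies
$\xi\in2Q$. This proves (i).

\underline{\em Proof of (ii).} Let $P^N_\eta$ be the tensor product whose $l$-th
factor is $\Pi_1-\Pi_{-N}$ if $\eta_l=0$, and $\Pi_{N+1}-\Pi_1$ if $\eta_l=1$. On
$L^2$, it is the orthogonal projection onto the closed span of the
$\overline{\wh\psi_{J,K}}$ with $J\in\Z^d_{(\eta)}$ and $\max_l|j_l|\le N$. All these
functions are supported in the compact set
$H_N:=\{\xi:2^{-N}\le|\xi_l|\le2^{N+4}\text{ for all }l\}$. Also,
$F_t\ind{H_N}\in L^2$, and $P_\eta^NF_t=P_\eta^N(F_t\ind{H_N})$ by
\eqref{eq:projsupp}.

The coefficients $\int F_t\wh\psi_{J,K}$ are real, because $f$ is real and even and
$\psi$ is real. So a partial sum of \eqref{eq:series} equals $I$ applied to the
corresponding partial sum of the orthonormal expansion of $F_t\ind{H_N}$. As the range
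of $K$ increases to $\Z^d$, these kernels converge to $P^N_\eta F_t$ in $L^2(H_N)$,
hence in $L^\alpha(\R^d)$.

Finally, by \eqref{eq:proj}, each of $P_\eta^N$ and $P_\eta$ is a sum of at most $6^d$
translations multiplied by functions bounded by $1$. These operators are therefore
bounded on $L^\alpha$, uniformly in $N$, even when $\alpha<1$. If $g$ has compact
support in $\R_*^d$, then $P_\eta^Ng=P_\eta g$ for large $N$ by \eqref{eq:projsupp}.
Such functions are dense in $L^\alpha$, so $P_\eta^NF_t\to P_\eta F_t$ in $L^\alpha$.
This proves (ii).
\end{proof}

\section{Proof of Lemma~\ref{le:gauss}}\label{app:gauss}

The argument is the usual dyadic chaining, combined with a Borel--Cantelli bound for
Gaussian arrays of the kind used in \cite{AT}.

\begin{proof}[Proof of Lemma~\ref{le:gauss}]
Integer parts are taken coordinatewise. For $n\ge0$ and $k\in\Z^{2d}$ such that
$2^{-n}k$ lies in the domain, set
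\[
Y_{J,0,k}:=G_J(k),\qquad
Y_{J,n,k}:=2^n\Big(G_J(2^{-n}k)-G_J\big(2^{1-n}\lfloor k/2\rfloor\big)\Big)\quad(n\ge1).
\]
These are centered Gaussian variables with uniformly bounded variances. Hence, for a
large enough constant $A$, the probabilities of the events
$\{|Y_{J,n,k}|>A\,\LL(\|J\|+n+\|k\|)^{1/2}\}$ are summable over $(J,n,k)$. By the
Borel--Cantelli lemma, almost surely $|Y_{J,n,k}|\le C\,\LL(\|J\|+n+\|k\|)^{1/2}$ for
all the indices. By continuity, $G_J(z)=\sum_{n\ge0}2^{-n}Y_{J,n,\lfloor2^nz\rfloor}$.
Therefore
\[
|G_J(z)|\le C\sum_{n\ge0}2^{-n}\,\LL\big(\|J\|+n+2^n(\|z\|+2d)\big)^{1/2}
\le C\,\LL(\|J\|+\|z\|)^{1/2}\sum_{n\ge0}2^{-n}\sqrt{n+1}. \qedhere
\]
\end{proof}

\end{document}
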